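\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vdiag}{vdiag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\tR}{\widetilde{\mathbf{R}}}
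\newcommand{\tS}{\widetilde{\mathbf{S}}}
\newcommand{\tT}{\widetilde{\mathbf{T}}}
\newcommand{\tU}{\widetilde{\mathbf{U}}}
\newcommand{\hW}{\widehat{\mathbf{W}}}
\newcommand{\tdel}{\widetilde{\delta}}
\newcommand{\tgam}{\widetilde{\gamma}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\cvt}{\overline{\vartheta}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bTh}{\bm{\Theta}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Resolvent Bias Formula for Non-Gaussian and Non-centered MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a large multiple-input multiple-output (MIMO) channel with a line-of-sight component and non-Gaussian fading, the expected trace of the resolvent differs from its deterministic equivalent by a term of order one. Zhang and Song determined this bias through a long expansion in the columns of the channel matrix. In this paper, we give a short and self-contained proof of their theorem. We join the deterministic equivalent to the random matrix by one interpolation path and differentiate the log-determinant along it. The leading terms complete a product of two small factors, and the two remaining terms integrate to the two parts of the bias. No earlier estimate on the resolvent and no stability analysis of the fixed-point equations is required. The proof needs four moments instead of sixteen, allows an arbitrary line-of-sight matrix, and gives an explicit error bound. The bias of the ergodic mutual information follows from the same computation.
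\end{abstract}
\begin{IEEEkeywords}
Mutual Information, Non-Gaussian MIMO Channel, Resolvent, Interpolation, Random Matrix Theory.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} throughput and the outage probability of a multiple-input multiple-output (MIMO) link are governed by the mutual information (MI) $C(\sigma^2)=\log\det(\bI+\sigma^{-2}\bH\bH^H)$, where $\bH$ is the channel matrix. For large arrays, random matrix theory (RMT) approximates the ergodic mutual information (EMI) $\E C(\sigma^2)$ by a deterministic equivalent (DE). The MI fluctuates on a scale of order one, so an outage estimate needs the EMI with an error that tends to zero. At this precision the DE is biased for general fading laws. This paper is about a simple way of computing the bias.

\subsection{Prior Art in Communications}
Hachem \textit{et al.}~\cite{hln} constructed the DE for non-centered channels, and Dumont \textit{et al.}~\cite{dumont} showed that it is asymptotically unbiased under circular Gaussian fading. For general fading, a central limit theorem (CLT) for the MI was established in~\cite{hkns}, where the corresponding bias was computed for centered channels. Zhang and Song~\cite{zs} settled the non-centered case. They also found that the bias of the EMI is $-1/2$ times the non-Gaussian part of the variance. More recently, Li \textit{et al.}~\cite{llp} treated real centered channels with correlation at both ends under a fourth-moment condition, by comparison with a known Gaussian CLT.

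\subsection{Prior Art in RMT}
The bias of the EMI is an integral of the bias for the trace of the resolvent. For centered matrices, the latter was studied in~\cite{bs,ny}, and Ren \textit{et al.}~\cite{ren} recently obtained it for general separable covariances by a linearization method. For Wigner matrices with a diagonal deformation, see~\cite{df}. These results do not cover the non-centered Gram matrix, for which the only proof we know is that of~\cite{zs}. It introduces an intermediate matrix between the resolvent and its DE, removes one column of $\bH$ at a time, and cancels a long list of terms against each other. It also relies on trace, variance and bilinear-form estimates from~\cite{hkns,hlnv}, and on two linear systems~\cite[Lemmas 6 and 7]{zs} whose proofs are referred to earlier work.

The tools used below are known. Block linearization of Gram matrices is standard; see, e.g.,~\cite{ky}. The cumulant expansion was developed for random matrices in~\cite{kkp,lp}, and a complex version appears in~\cite{hk}. Our path is a characteristic curve of the self-consistent equation. This idea goes back to Pastur~\cite{pastur} and was used by von Soosten and Warzel~\cite{vsw} to give a simple proof of a local law. Completing a square in the derivative of an interpolated free energy is Guerra's method for spin glasses~\cite{guerra}. Products of a resolvent with its transpose carry the dependence on the pseudo-variance in~\cite{hkns,zs,ces} as well.

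\subsection{Contributions}
\begin{itemize}
\item[1)] \textbf{RMT contribution}: We combine these tools into a short proof of the main theorem of~\cite{zs}, in both of its forms~\cite[Theorems 1 and 2]{zs}. There is only one fourth-order expansion, and it is applied to a single entry of the resolvent. The resulting identity yields the bias and, through Cauchy's estimate and Gronwall's inequality, also the a priori bound on its own error term. The only result taken from RMT is the existence of the DE, which is needed to state the theorem.
\item[2)] \textbf{Communication contribution}: The bias of the EMI is obtained without integrating over the noise power. All error bounds are uniform in the line-of-sight (LoS) matrix and require only a finite fourth moment. They therefore also cover low-rank LoS components whose norm grows with the array size.
\end{itemize}

\subsection{Paper Outline and Notations}
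Section~\ref{sec:model} describes the problem, and Section~\ref{sec:pre} introduces the assumptions, the DE and the interpolation. The bias for the trace of the resolvent is proved in Section~\ref{sec:main}, and that for the EMI in Section~\ref{sec:emi}. Section~\ref{sec:conc} is the conclusion. The appendices prove three elementary lemmas and carry out one differentiation.

The transpose, conjugate, Hermitian transpose and spectral norm of a matrix $\bB$ are written $\bB^T$, $\overline{\bB}$, $\bB^H$ and $\|\bB\|$, and $\vdiag(\bB)$ is the vector of its diagonal entries. Vectors carry the Euclidean norm, and $\mathbb{R}^+=[0,\infty)$. A prime denotes $\dd/\dd z$ and a dot denotes $\dd/\dd t$. For a complex variable $y$, we write $\partial=\partial/\partial y$ and $\bar\partial=\partial/\partial\bar y$.

\section{System Model and Problem Formulation}
\label{sec:model}
\subsection{Channel Model}
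With $M$ transmit and $N$ receive antennas, the channel is the $N\times M$ matrix
\begin{equation}
\bH=\bA+\bY,\qquad \bY=\frac{1}{\sqrt M}\bD^{\frac12}\bX\tD^{\frac12}.
\end{equation}
The LoS matrix $\bA$ and the diagonal gain matrices $\bD=\diag(d_i)$ and $\tD=\diag(\widetilde d_j)$ are deterministic, while $\bX$ models the fading. For a white Gaussian input and noise power $\sigma^2$, the MI is $C(\sigma^2)$.

\subsection{Mathematical Formulation}
For $z\in\mathbb{C}\setminus\mathbb{R}^+$, let $\bQ(z)=(\bH\bH^H-z\bI)^{-1}$ be the resolvent, and let $\bT(z)$ be its DE, defined in~\eqref{eq:de} below. Our task is to evaluate
\begin{equation}
\mathcal{M}(z)=\E\Tr\bQ(z)-\Tr\bT(z)
\end{equation}
up to an error that vanishes as $M\to\infty$.

\section{Preliminary Results}
\label{sec:pre}
\subsection{Assumptions}
\textbf{Assumption A.1} The ratio $N/M$ stays bounded as $M\to\infty$.

\textbf{Assumption A.2} The entries of $\bX$ are independent copies of a complex random variable $x$ with $\E x=0$, $\E|x|^2=1$ and $\E|x|^4<\infty$.

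\textbf{Assumption A.3} The diagonal matrices $\bD$ and $\tD$ are non-zero and non-negative, and their norms are bounded in $M$.

These conditions follow from those of~\cite{zs}, where it is also assumed that $\E|x|^{16}<\infty$, that $\|\bA\|$ is bounded, and that $N/M$, $M^{-1}\Tr\bD$ and $M^{-1}\Tr\tD$ are bounded away from zero.

Throughout, $z$ ranges over a fixed compact subset of $\mathbb{C}\setminus\mathbb{R}^+$. The constants in $O(\cdot)$, and those denoted by $K$, depend only on this set and on upper bounds for $N/M$, $\|\bD\|$, $\|\tD\|$ and $\E|x|^4$.

\subsection{Moments Notations}
The bias depends on the fading law through the pseudo-variance $\vartheta$ and the fourth cumulant $\kappa$. We set
\begin{equation}
\vartheta=\E x^2,\qquad \kappa=\E|x|^4-|\vartheta|^2-2,\qquad
\bTh=\begin{bmatrix}0&\vartheta\\ \cvt&0\end{bmatrix}.
\end{equation}
Errors are measured by
\begin{equation}
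\varepsilon_M=M^{-\frac12}+\E\big[|x|^4\min(1,M^{-\frac12}|x|)\big].
\end{equation}
By dominated convergence, $\varepsilon_M\to0$. Moreover, $\varepsilon_M\le(1+\E|x|^5)M^{-1/2}$.

\subsection{Deterministic Approximation}
Put $\bR=(\bI+\tdel\bD)^{-1}$ and $\tR=(\bI+\delta\tD)^{-1}$, and consider the system
\begin{equation}
\label{eq:de}
\begin{aligned}
\delta&=\tfrac1M\Tr\bD\bT,&\qquad \bT&=\big(-z(\bI+\tdel\bD)+\bA\tR\bA^H\big)^{-1},\\
\tdel&=\tfrac1M\Tr\tD\tT,& \tT&=\big(-z(\bI+\delta\tD)+\bA^H\bR\bA\big)^{-1}.
\end{aligned}
\end{equation}
For any given $\bA$, $\bD$ and $\tD$, it has exactly one solution on $\mathbb{C}\setminus\mathbb{R}^+$ such that $\delta(z)$ and $\tdel(z)$ are Stieltjes transforms of finite non-negative measures on $\mathbb{R}^+$; see~\cite{hln} and~\cite[Theorem 2.1]{hkns}. We always use this solution. Table~\ref{tab} lists the quantities that enter the bias, in the notation of~\cite{zs}. An omitted argument means $\bU=\bD$ in the left half of the table and $\bU=\tD$ in the right half. Finally, let
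\begin{equation}
\Delta_T=(1-\vartheta F_T)(1-\cvt\,\underline F_T)-|\vartheta|^2z^2\gamma_T\tgam_T.
\end{equation}

\begin{table}[!ht]
\centering
\caption{Deterministic Quantities}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cc|cc}
\toprule
Symbol&Expression&Symbol&Expression\\
\midrule
$\bS$&diagonal part of $\bT$&$\tS$&diagonal part of $\tT$\\
$\eta$&$\frac1M\Tr\bD^2\bS^2$&$\teta$&$\frac1M\Tr\tD^2\tS^2$\\
$\gamma_T(\bU)$&$\frac1M\Tr\bD\bT\bU\bT^T$&$\tgam_T(\bU)$&$\frac1M\Tr\tD\tT\bU\tT^T$\\
$F_T(\bU)$&$\frac1M\Tr\bU\bT^T\overline{\bA}\tR^2\tD\bA^H\bT$&$\widetilde F_T(\bU)$&$\frac1M\Tr\bU\tT^T\bA^T\bR^2\bD\bA\tT$\\
$\underline F_T(\bU)$&$\frac1M\Tr\bU\bT\bA\tR^2\tD\bA^T\bT^T$&$\underline{\widetilde F}_T(\bU)$&$\frac1M\Tr\bU\tT\bA^H\bR^2\bD\overline{\bA}\tT^T$\\
$\mathcal F_T(\bU)$&$\frac1M\Tr\bD\bT^T\bD\bT\bA\tR^2\bU\bA^H\bT$&$\widetilde{\mathcal F}_T(\bU)$&$\frac1M\Tr\tD\tT^T\tD\tT\bA^H\bR^2\bU\bA\tT$\\
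\bottomrule
\end{tabular}
\end{table}

\subsection{Interpolation}
We work with square matrices of size $N+M$. From now on, $i$ runs over $1,\dots,N$, and $j$ runs over $N+1,\dots,N+M$ and labels the columns of $\bH$. The indices $k,l$ run over both ranges, and $a,b,c,e\in\{1,2\}$. Let
\begin{equation}
\bD_1=\diag(\bD,\bO),\qquad \bD_2=\diag(\bO,\tD),\qquad
\bSig=z\tdel\bD_1+\delta\bD_2,\qquad
\bW=\begin{bmatrix}\bO&\bY\\ \bY^H&\bO\end{bmatrix}.
\end{equation}
The following path switches the fading $\bW$ on while it switches its deterministic substitute $\bSig$ off:
\begin{equation}
\label{eq:path}
\bL_t=\begin{bmatrix}-z\bI&\bA\\ \bA^H&-\bI\end{bmatrix}+\sqrt t\,\bW-(1-t)\bSig,\qquad \bG_t=\bL_t^{-1},\qquad 0\le t\le1.
\end{equation}

\begin{lemma}
\label{lem:norm}
(Norm bound) There is a constant $K_0$ such that $\bL_t$ is invertible and $\|\bG_t\|\le K_0$ for all $t\in[0,1]$ and all $N\times M$ matrices $\bA$ and $\bY$.
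\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:norm}.
\end{IEEEproof}

By block inversion, the upper left block of $\bG_1$ is $\bQ$, and
\begin{equation}
\label{eq:G0}
\bG_0=\begin{bmatrix}\bT&\bT\bA\tR\\ \tR\bA^H\bT&z\tT\end{bmatrix}
=\begin{bmatrix}\bT&\bR\bA\tT\\ \tT\bA^H\bR&z\tT\end{bmatrix}.
\end{equation}
The fixed-point equations in~\eqref{eq:de} thus say that
\begin{equation}
\label{eq:fixed}
\Tr\bD_1\bG_0=M\delta,\qquad \Tr\bD_2\bG_0=Mz\tdel.
\end{equation}
We will follow three functions of a matrix $\bG$ along the path:
\begin{equation}
m_a(\bG)=\Tr\bD_a(\bG-\bG_0),\qquad
\eta_a(\bG)=\frac1M\sum_k[\bD_a\bG]_{kk}^2,\qquad
\Gamma_{ab}(\bG)=\frac1M\Tr\bD_a\bG\bD_b\bG^T.
\end{equation}
The last two are $O(1)$ whenever $\|\bG\|=O(1)$. Write $\bGam(\bG)$ for the $2\times2$ matrix $[\Gamma_{ab}(\bG)]$, and put $\bGam_t=\E\bGam(\bG_t)$. From~\eqref{eq:G0} and Table~\ref{tab},
\begin{equation}
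\label{eq:init}
\eta_1(\bG_0)=\eta,\qquad \eta_2(\bG_0)=z^2\teta,\qquad
\bGam_0=\begin{bmatrix}\gamma_T&\underline F_T\\ F_T&z^2\tgam_T\end{bmatrix},\qquad
\det(\bI-\bGam_0\bTh)=\Delta_T.
\end{equation}

\section{Main Result I: Bias for the Trace of the Resolvent}
\label{sec:main}
Our argument gives the derivative form of the bias~\cite[Theorem 2]{zs} directly, so we state that form first. The expanded form~\cite[Theorem 1]{zs} then follows by the chain rule.

\subsection{The expression for the bias}
\begin{theorem}
\label{thm:main}
(Bias for the trace of the resolvent) Let \textbf{A.1}--\textbf{A.3} hold and let $\bA$ be arbitrary. On each compact subset of $\mathbb{C}\setminus\mathbb{R}^+$ and for all large $M$, we have $1/\Delta_T=O(1)$ and
\begin{equation}
\label{eq:main}
\mathcal M(z)=\mathcal B(z)+O(\varepsilon_M),\qquad
\mathcal B(z)=\frac12\frac{\dd}{\dd z}\big(-\log\Delta_T+\kappa z^2\eta\teta\big).
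\end{equation}
\end{theorem}

\begin{IEEEproof}
The proof has four steps.

\textit{Step 1) The basic identity.} We expand the $t$-derivative of $\E\log\det\bL_t$ in terms of $m_a$, $\eta_a$ and $\bGam$.

\textit{Step 2) Closeness to $\bG_0$.} The same identity shows that $m_a$ stays bounded and that $\eta_a$ is almost constant.

\textit{Step 3) Evaluation of $\bGam_t$.} This matrix satisfies a $2\times2$ linear equation.

\textit{Step 4) Integration.} We integrate in $t$ and differentiate in $z$.

We let $z$ range over a compact neighborhood of the given set in $\mathbb{C}\setminus\mathbb{R}^+$. All estimates are uniform in $t\in(0,1]$. Since $\dot\bL_t=\bSig+\bW/(2\sqrt t)$ and $\E\|\bW\|<\infty$, Lemma~\ref{lem:norm} justifies the exchanges of expectations, derivatives and integrals below.

\medskip
\underline{\textit{Step 1}}: Let $\bU$ be deterministic with $\|\bU\|\le1$, let $u\in\mathbb{C}$ with $|u|\le1/(2K_0)$, and put $\bG=[g_{kl}]=(\bL_t+u\bU)^{-1}$. The parameter $u$ will be used in Step 2. By Lemma~\ref{lem:norm}, $\|\bG\|\le2K_0$ for every $\bY$, and hence $\sum_{k,l}|g_{kl}|^2=O(M)$. We claim that
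\begin{equation}
\label{eq:key}
Mz\delta\tdel-\E\Tr\bG\dot\bL_t
=\E\Big[\frac{m_1(\bG)m_2(\bG)}{M}+\frac12\Tr\bTh\bGam(\bG)+t\kappa\,\eta_1(\bG)\eta_2(\bG)\Big]+O(\varepsilon_M).
\end{equation}

Let $s_{ij}=(d_i\widetilde d_j/M)^{1/2}$, and let $y_{ij}=\sqrt t\,s_{ij}x_{ij}$ be the $(i,j)$ entry of $\sqrt t\,\bW$. Then
\begin{equation}
\label{eq:split}
\Tr\bG\dot\bL_t=\Tr\bG\bSig+\frac1{2t}\sum_{i,j}\big(y_{ij}g_{ji}+\bar y_{ij}g_{ij}\big).
\end{equation}
The derivatives with respect to $y=y_{ij}$ are
\begin{equation}
\label{eq:rule}
\partial g_{kl}=-g_{ki}g_{jl},\qquad \bar\partial g_{kl}=-g_{kj}g_{il}.
\end{equation}
By iteration, a derivative of $\bG$ of order $r\in\{1,\dots,4\}$ in this variable is a sum of $r!$ rank-one matrices of norm $O(1)$. We may therefore apply the cumulant expansion (Lemma~\ref{lem:cum} in Appendix~\ref{app:tools}) to $\E y_{ij}g_{ji}$, conditionally on the other entries. Each remainder is $O(t^2M^{-2}\varepsilon_M)$. With $\pi_{ij}=g_{ii}g_{jj}$, the terms of the expansion, summed over $i$ and $j$, are the expectations of the following quantities.

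\begin{itemize}
\item \textit{Second cumulants.} Here $\partial g_{ji}=-g_{ji}^2$ and $\bar\partial g_{ji}=-\pi_{ij}$, which give
\[
-t\sum_{i,j}s_{ij}^2(\vartheta g_{ji}^2+\pi_{ij})=-t\vartheta\Gamma_{21}(\bG)-\frac tM(\Tr\bD_1\bG)(\Tr\bD_2\bG).
\]
\item \textit{Third cumulants.} The second derivatives of $g_{ji}$ are $2g_{ji}^3$, $2g_{ji}\pi_{ij}$ and $2g_{ij}\pi_{ij}$. Each is multiplied by $t^{3/2}s_{ij}^3$ and by a constant that does not depend on $(i,j)$. Clearly $\sum_{i,j}s_{ij}^3|g_{ji}|^3=O(M^{-1/2})$. The vectors $\mathbf v_a=\bD_a^{3/2}\vdiag(\bG)$ have norm $O(M^{1/2})$, so
\[
\sum_{i,j}s_{ij}^3g_{ij}\pi_{ij}=M^{-\frac32}\mathbf v_1^T\bG\mathbf v_2=O(M^{-\frac12}),
\]
and likewise with $g_{ji}$ in place of $g_{ij}$. The total is $O(t^{3/2}M^{-1/2})$.
\item \textit{Fourth cumulants.} The derivative $\partial\bar\partial^2g_{ji}=-2\pi_{ij}^2-4g_{ij}g_{ji}\pi_{ij}$ has coefficient $t^2s_{ij}^4\kappa/2$. The other third derivatives are $-6g_{ji}^4$, $-6g_{ji}^2\pi_{ij}$ and $-6g_{ij}^2\pi_{ij}$. Apart from $\pi_{ij}^2$, each monomial is $O(|g_{ij}|^2+|g_{ji}|^2)$. The total is thus $-t^2\kappa\,\eta_1(\bG)\eta_2(\bG)+O(t^2M^{-1})$.
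\end{itemize}

The sum of the terms $\E\bar y_{ij}g_{ij}$ has the same expansion, with $\cvt\Gamma_{12}$ in place of $\vartheta\Gamma_{21}$. Substituting both in~\eqref{eq:split} gives~\eqref{eq:key}, because~\eqref{eq:fixed} lets us complete the product:
\[
Mz\delta\tdel-\Tr\bG\bSig+\frac1M(\Tr\bD_1\bG)(\Tr\bD_2\bG)=\frac{m_1(\bG)m_2(\bG)}M.
\]

\medskip
\underline{\textit{Step 2}}: We show that, for deterministic $\bU$ with $\|\bU\|\le1$,
\begin{equation}
\label{eq:close}
\E|\Tr\bU(\bG_t-\bG_0)|^2=O(1),\qquad \E\|\vdiag(\bG_t-\bG_0)\|^2=O(1).
\end{equation}
Both $\Tr\bU\bG_t$ and $\vdiag(\bG_t)$ have variance $O(1)$ by Lemma~\ref{lem:var} in Appendix~\ref{app:tools}. Indeed, their second derivatives are bounded by the observation after~\eqref{eq:rule}. For the first derivatives, \eqref{eq:rule} with $u=0$ gives
\[
\sum_{i,j}|\partial\Tr\bU\bG_t|^2=\sum_{i,j}\big|[\bG_t\bU\bG_t]_{ji}\big|^2=O(M),\qquad
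\sum_{i,j}\|\partial\vdiag(\bG_t)\|^2=\sum_{i,j,k}|g_{ki}g_{jk}|^2=O(M),
\]
and the same bounds hold for $\bar\partial$.

It remains to bound the means. Let $\mu(t)=\sup_{\|\bU\|\le1}|\E\Tr\bU(\bG_t-\bG_0)|$, a continuous function with $\mu(0)=0$. The variance bound gives $\E|m_a(\bG_t)|\le K(1+\mu(t))$. By~\eqref{eq:key}, the holomorphic function
\[
u\longmapsto Mz\delta\tdel-\E\Tr\bG\dot\bL_t-\frac1M\E\big[m_1(\bG)m_2(\bG)\big]
\]
is $O(1)$ on the disc $|u|\le1/(2K_0)$. By Cauchy's estimate, so is its derivative at $u=0$. At that point $\dd\bG/\dd u=-\bG_t\bU\bG_t$, and $-\Tr\bG_t\bU\bG_t\dot\bL_t=\Tr\bU\dot\bG_t$. Therefore
\begin{equation}
\frac{\dd}{\dd t}\E\Tr\bU\bG_t
=\frac1M\E\Tr\big(m_2(\bG_t)\bD_1+m_1(\bG_t)\bD_2\big)\bG_t\bU\bG_t+O(1)=O\big(1+\mu(t)\big).
\end{equation}
Hence $\mu(t)\le K\int_0^t(1+\mu(\tau))\,\dd\tau$, and Gronwall's inequality gives $\mu(t)=O(1)$. Taking for $\bU$ a suitable diagonal matrix of phases, we also get $\sum_k|\E[\bG_t-\bG_0]_{kk}|=O(1)$. This proves~\eqref{eq:close}. By the Cauchy--Schwarz inequality, it follows that
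\begin{equation}
\label{eq:two}
\frac1M\E\big[m_1(\bG_t)m_2(\bG_t)\big]=O(M^{-1}),\qquad
\E\big[\eta_1(\bG_t)\eta_2(\bG_t)\big]=z^2\eta\teta+O(M^{-\frac12}).
\end{equation}

\medskip
\underline{\textit{Step 3}}: Now let $\bG=\bG_t$, fix $a$ and $b$, and put $\bP=\bG\bD_b\bG^T\bD_a\bG_0$. The resolvent identity $\bG=\bG_0-\bG_0(t\bSig+\sqrt t\,\bW)\bG$ gives
\[
M\Gamma_{ab}(\bG)=\Tr\bD_a\bG_0\bD_b\bG^T-t\Tr\bSig\bP-\sqrt t\Tr\bW\bP.
\]
We apply Lemma~\ref{lem:cum} to the last trace, entry by entry. The entries of $\bP$ have bounded derivatives, so everything beyond the second cumulants adds up to $O(M^2\cdot M^{-3/2})$. Let $\hW$ be an independent copy of $\bW$. The second cumulants contribute $t\,\E\Tr\hW\,\dd\bP$, where $\dd\bP$ is computed by the product rule from $\dd\bG=-\bG\hW\bG$. Thus
\begin{equation}
\label{eq:stein}
\begin{aligned}
M[\bGam_t]_{ab}={}&\E\Tr\bD_a\bG_0\bD_b\bG^T+t\,\E\Tr(\hW\bG\hW-\bSig)\bP\\
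&+t\,\E\Tr\hW(\bG\bD_b\bG^T)\hW^T\bG^T\bD_a\bG_0+O(M^{\frac12}).
\end{aligned}
\end{equation}
For a fixed matrix $\bB$, pairing the entries of $\hW$ gives
\begin{align}
M\,\E\hW\bB\hW&=\bD_1\Tr\bD_2\bB+\bD_2\Tr\bD_1\bB+\vartheta\bD_1\bB^T\bD_2+\cvt\bD_2\bB^T\bD_1,\label{eq:pair1}\\
M\,\E\hW\bB\hW^T&=\vartheta\bD_1\Tr\bD_2\bB+\cvt\bD_2\Tr\bD_1\bB+\bD_1\bB^T\bD_2+\bD_2\bB^T\bD_1.\label{eq:pair2}
\end{align}
In each line, the last two terms have norm $O(\|\bB\|)$. By~\eqref{eq:fixed} and~\eqref{eq:pair1}, the average of $\hW\bG\hW-\bSig$ over $\hW$ has norm at most $K(1+|m_1(\bG)|+|m_2(\bG)|)/M$. The second term of~\eqref{eq:stein} is therefore $O(1)$ by~\eqref{eq:close}. By~\eqref{eq:pair2}, the third term equals
\[
t\sum_{c,e}\Theta_{ce}\,\E\big[(\Tr\bD_a\bG_0\bD_c\bG^T)\,\Gamma_{eb}(\bG)\big]+O(1).
\]
By~\eqref{eq:close} again, $\Tr\bD_a\bG_0\bD_c\bG^T$ differs from $M[\bGam_0]_{ac}$ by $O(1)$ in mean square. Dividing~\eqref{eq:stein} by $M$, we obtain
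\begin{equation}
\label{eq:linear}
\bGam_t=\bGam_0+t\bGam_0\bTh\bGam_t+O(M^{-\frac12}).
\end{equation}
This implies $(\bI-t\bGam_0\bTh)(\bI+t\bGam_t\bTh)=\bI+O(M^{-1/2})$. Since $\bGam_t=O(1)$, the matrix $\bI-t\bGam_0\bTh$ is invertible for large $M$, with an inverse that is bounded uniformly in $t$ and $z$. In particular, $1/\Delta_T=O(1)$ by~\eqref{eq:init}. Solving~\eqref{eq:linear} yields
\begin{equation}
\label{eq:logdet}
\Tr\bTh\bGam_t=\Tr(\bI-t\bGam_0\bTh)^{-1}\bGam_0\bTh+O(M^{-\frac12})
=-\frac{\dd}{\dd t}\log\det(\bI-t\bGam_0\bTh)+O(M^{-\frac12}).
\end{equation}
We take the logarithm that is continuous in $t$ and vanishes at $t=0$. It is holomorphic in $z$.

\medskip
\underline{\textit{Step 4}}: Define the holomorphic function
\begin{equation}
\label{eq:Psi}
\Psi(z)=Mz\delta\tdel-\E\int_0^1\Tr\bG_t\dot\bL_t\,\dd t.
\end{equation}
Insert~\eqref{eq:two} and~\eqref{eq:logdet} into~\eqref{eq:key} with $u=0$, and integrate over $t$. The result is
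\begin{equation}
\label{eq:Psival}
\Psi(z)=-\frac12\log\Delta_T+\frac\kappa2z^2\eta\teta+O(\varepsilon_M).
\end{equation}
The integral in~\eqref{eq:Psi} is a logarithm of $\det\bL_1/\det\bL_0$. Since $\bL_1'=-\diag(\bI,\bO)$ and $\bL_0'=\bL_1'-\bSig'$, its $z$-derivative is
\[
\Tr\bG_1\bL_1'-\Tr\bG_0\bL_0'=-\Tr\bQ+\Tr\bT+\Tr\bG_0\bSig'.
\]
By~\eqref{eq:fixed}, $\Tr\bG_0\bSig'=M(z\delta\tdel)'$. Hence $\Psi'=\mathcal M$. Cauchy's estimate allows us to differentiate the error term in~\eqref{eq:Psival}, and~\eqref{eq:main} follows.
\end{IEEEproof}

\begin{remark}
Under the assumptions of~\cite{zs}, the error in~\eqref{eq:main} is at most a constant times $M^{-1/2}$. Our constants involve the fading law only through $\E|x|^4$, so this remains true if the law varies with $M$ and has a bounded fifth moment.
\end{remark}

\subsection{Alternative expression for the bias}
\begin{theorem}
\label{thm:alt}
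(Expanded expression) The function $\mathcal B$ of Theorem~\ref{thm:main} equals
\begin{equation}
\label{eq:alt}
\mathcal B(z)=\mathcal Y(\bI)+(\tdel+z\tdel')\mathcal Y(\bD)+z\delta'\widetilde{\mathcal Y}(\tD),
\end{equation}
where $\mathcal Y=\mathcal Y_\vartheta+\mathcal Y_\kappa$, $\widetilde{\mathcal Y}=\widetilde{\mathcal Y}_\vartheta+\widetilde{\mathcal Y}_\kappa$ and, for diagonal $\bU$ and $\tU$,
\begin{subequations}
\begin{align}
\mathcal Y_\vartheta(\bU)&=\frac1{\Delta_T}\Big[\cvt\,\underline F_T(\bD\bT\bU)(1-\vartheta F_T)+\vartheta F_T(\bU\bT\bD)(1-\cvt\,\underline F_T)\nonumber\\
&\qquad\qquad+|\vartheta|^2z\gamma_T\widetilde{\mathcal F}_T(\bU)+|\vartheta|^2z^2\tgam_T\gamma_T(\bU\bT\bD)\Big],\label{eq:Y1}\\
\mathcal Y_\kappa(\bU)&=\frac{\kappa z\eta}M\Tr\tD^2\tS\tR^2\bA^H\bT\bU\bT\bA+\frac{\kappa z^2\teta}M\Tr\bS\bD^2\bT\bU\bT,\\
\widetilde{\mathcal Y}_\vartheta(\tU)&=\frac1{\Delta_T}\Big[\vartheta\underline{\widetilde F}_T(\tD\tT\tU)(1-\cvt\widetilde F_T)+\cvt\widetilde F_T(\tU\tT\tD)(1-\vartheta\underline{\widetilde F}_T)\nonumber\\
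&\qquad\qquad+|\vartheta|^2z\tgam_T\mathcal F_T(\tU)+|\vartheta|^2z^2\gamma_T\tgam_T(\tU\tT\tD)\Big],\label{eq:Y3}\\
\widetilde{\mathcal Y}_\kappa(\tU)&=\frac{\kappa z\teta}M\Tr\bD^2\bS\bR^2\bA\tT\tU\tT\bA^H+\frac{\kappa z^2\eta}M\Tr\tS\tD^2\tT\tU\tT.
\end{align}
\end{subequations}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:alt}.
\end{IEEEproof}

\begin{remark}
In the statement of~\cite[Theorem 1]{zs} (arXiv version), the factors $\gamma_T$ and $\tgam_T$ in the third terms of~\eqref{eq:Y1} and~\eqref{eq:Y3} are interchanged. This is a misprint: the computations in Appendices C and D of that paper carry the factors given here.
\end{remark}

\section{Main Result II: Bias for the Ergodic Mutual Information}
\label{sec:emi}
On the negative real axis, \eqref{eq:Psival} is already a statement about the EMI.

\begin{proposition}
(Bias for the EMI) Let \textbf{A.1}--\textbf{A.3} hold, fix $\sigma^2>0$, and evaluate all quantities at $z=-\sigma^2$. Put
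\[
V=-\log\det(\sigma^2\bT)+\log\det(\bI+\delta\tD)-M\sigma^2\delta\tdel.
\]
Then, for large $M$ and uniformly in $\bA$, we have $\Delta_T>0$ and
\begin{equation}
\label{eq:emi}
\E C(\sigma^2)=V+\frac12\log\Delta_T-\frac\kappa2\sigma^4\eta\teta+O(\varepsilon_M).
\end{equation}
\end{proposition}
\begin{IEEEproof}
At $z=-\sigma^2$, the matrices $\bL_t$, $\bGam_0$ and $\bTh$ are Hermitian. Thus $\det(\bI-t\bGam_0\bTh)$ is real. It equals $1$ at $t=0$ and does not vanish by Step 3, so it is positive and its logarithm is the real one. The integral in~\eqref{eq:Psi} is also real, and by Schur complements it equals
\[
\log\frac{\det(\bH\bH^H+\sigma^2\bI)\det\bT}{\det(\bI+\delta\tD)}=C(\sigma^2)-V-M\sigma^2\delta\tdel.
\]
Hence $\Psi(-\sigma^2)=V-\E C(\sigma^2)$, and~\eqref{eq:Psival} gives~\eqref{eq:emi}.
\end{IEEEproof}

This is the mean found in~\cite[Proposition 2]{zs}. The non-Gaussian part of the variance in the CLT of~\cite{hkns} is $-\log\Delta_T+\kappa\sigma^4\eta\teta$, so~\eqref{eq:emi} recovers the factor $-1/2$ observed in~\cite{zs}. That CLT is neither used nor extended here.

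\section{Conclusion}
\label{sec:conc}
We proved the bias formula of Zhang and Song by following the log-determinant along the path~\eqref{eq:path}. The fourth-cumulant part of the bias is the integral of a term linear in $t$, and the pseudo-variance part is the integral of the logarithmic derivative of a $2\times2$ determinant. The LoS matrix enters the estimates only through the bound of Lemma~\ref{lem:norm}, which does not depend on it. Separability of the variance profile was used to keep the linear system two-dimensional and to bound the third-cumulant terms. Non-separable profiles are not covered by this argument.

\appendices
\section{Some Useful Results}
\label{app:tools}
The first lemma is the cumulant expansion of~\cite{kkp,lp,hk}, with a remainder suited to four moments.

\begin{lemma}
\label{lem:cum}
(Cumulant expansion) Let $y$ be a complex random variable with $\E y=0$ and $\E|y|^4<\infty$, and let $c_{p,q}$ be the joint cumulant of $p$ copies of $y$ and $q$ copies of $\bar y$. Let $f:\mathbb{C}\to\mathbb{C}$ be smooth, with derivatives of orders three and four bounded by $\beta$. Then, with an absolute implied constant,
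\begin{equation}
\label{eq:cum}
\E yf(y)=\sum_{1\le p+q\le3}\frac{c_{p+1,q}}{p!\,q!}\,\E\partial^p\bar\partial^qf(y)+O\big(\beta\,\E[|y|^4\min(1,|y|)]\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $f=y^k\bar y^l$ with $k+l\le3$, the formula holds without error, since it is the moment--cumulant recursion
\[
\E y^{k+1}\bar y^l=\sum_{p,q}\binom kp\binom lq c_{p+1,q}\,\E y^{k-p}\bar y^{l-q}.
\]
We may therefore subtract from $f$ its cubic Taylor polynomial at $0$. The derivatives of order $r\le3$ of what remains are $O(\beta|y|^{3-r}\min(1,|y|))$. Also, $c_{p+1,q}=O(\E|y|^{r+1})$ for $r=p+q$. Two non-decreasing functions of $|y|$ are non-negatively correlated, so
\[
\E|y|^{r+1}\cdot\E\big[|y|^{3-r}\min(1,|y|)\big]\le\E\big[|y|^4\min(1,|y|)\big].
\]
Every term on both sides of~\eqref{eq:cum} is thus within the stated error.
\end{IEEEproof}

For $y=sx$ with $s\ge0$, the cumulant $c_{p,q}$ is $s^{p+q}$ times that of $x$. In particular, $c_{2,0}=s^2\vartheta$, $c_{1,1}=s^2$ and $c_{2,2}=s^4\kappa$.

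The second lemma follows from the Efron--Stein inequality~\cite[Theorem 3.1]{blm}: if $f$ is a square-integrable function of independent variables, and $f_\nu$ does not depend on the $\nu$-th of them, then $\E|f-\E f|^2\le\sum_\nu\E|f-f_\nu|^2$.

\begin{lemma}
\label{lem:var}
(Bound for the variance) Let $(y_{ij})$ be $O(M^2)$ independent complex random variables with $\E|y_{ij}|^4=O(M^{-2})$. Let $\mathbf f$ be a bounded smooth vector-valued function of them, whose second derivatives in any single variable have norm $O(1)$. Put $\rho_{ij}=\|\partial\mathbf f/\partial y_{ij}\|+\|\partial\mathbf f/\partial\bar y_{ij}\|$. If $\sum_{i,j}\rho_{ij}^2=O(M)$, then $\E\|\mathbf f-\E\mathbf f\|^2=O(1)$.
\end{lemma}
\begin{IEEEproof}
Let $\mathbf f_{ij}^0$ and $\rho_{ij}^0$ be the values of $\mathbf f$ and $\rho_{ij}$ when $y_{ij}$ is set to zero. By Taylor's formula,
\[
\|\mathbf f-\mathbf f^0_{ij}\|\le|y_{ij}|\rho^0_{ij}+K|y_{ij}|^2,\qquad \rho^0_{ij}\le\rho_{ij}+K|y_{ij}|.
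\]
Since $\rho^0_{ij}$ is independent of $y_{ij}$, we get $\E\|\mathbf f-\mathbf f^0_{ij}\|^2\le K(M^{-1}\E\rho_{ij}^2+M^{-2})$. The sum of these bounds is $O(1)$. It remains to apply the Efron--Stein inequality to each coordinate of $\mathbf f$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:norm}}
\label{app:norm}
\begin{IEEEproof}
Write $z=w^2$ with $\operatorname{Im}w>0$. For $\lambda\ge0$,
\[
\operatorname{Im}\frac w{\lambda-z}=\frac{(\lambda+|w|^2)\operatorname{Im}w}{|\lambda-z|^2}>0.
\]
As $\delta$ and $\tdel$ are Stieltjes transforms of measures on $\mathbb{R}^+$, both $w\delta$ and $w\tdel$ have non-negative imaginary parts. Let $\bJ=\diag(w^{-1/2}\bI_N,w^{1/2}\bI_M)$. Then $\bJ\bL_t\bJ$ is a Hermitian matrix minus
\[
w\bI+(1-t)(w\tdel\bD_1+w\delta\bD_2).
\]
Hence $|\mathbf v^H\bJ\bL_t\bJ\mathbf v|\ge\operatorname{Im}w$ for every unit vector $\mathbf v$. It follows that $\bL_t$ is invertible and that $\|\bG_t\|\le\max(|w|,|w|^{-1})/\operatorname{Im}w$.
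\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:alt}}
\label{app:alt}
\begin{IEEEproof}
By~\eqref{eq:init}, $\mathcal B$ is the $z$-derivative of $\Phi(\bG_0)$, where
\[
\Phi(\bG)=-\tfrac12\log\det(\bI-\bGam(\bG)\bTh)+\tfrac\kappa2\eta_1(\bG)\eta_2(\bG).
\]
For a matrix $\bV$, let $\ell(\bV)$ be the derivative of $\Phi$ at $\bG_0$ in the direction $\bE=\bG_0\bV\bG_0$. Since $\bG_0'=-\bG_0\bL_0'\bG_0$, the chain rule gives
\begin{equation}
\label{eq:chain}
\mathcal B=\ell(-\bL_0')=\ell(\diag(\bI,\bO))+(\tdel+z\tdel')\ell(\bD_1)+\delta'\ell(\bD_2).
\end{equation}
The derivatives of $\Gamma_{ab}$ and $\eta_a$ in the direction $\bE$ are $2k_{ab}$ and $2h_a$, where
\[
k_{ab}=\frac1M\Tr\bD_a\bE\bD_b\bG_0^T,\qquad h_a=\frac1M\sum_l[\bD_a^2\bG_0]_{ll}[\bE]_{ll}.
\]
Therefore
\begin{equation}
\label{eq:ell}
\ell(\bV)=\frac{\cvt k_{12}(1-\vartheta F_T)+\vartheta k_{21}(1-\cvt\,\underline F_T)+|\vartheta|^2(\gamma_Tk_{22}+z^2\tgam_Tk_{11})}{\Delta_T}+\kappa(\eta h_2+z^2\teta h_1).
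\end{equation}
Multiplying the blocks in~\eqref{eq:G0} gives the following values for diagonal $\bU$ and $\tU$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\bV=\diag(\bU,\bO)&\bV=\diag(\bO,\tU)\\ \hline
k_{11}&\gamma_T(\bU\bT\bD)&\mathcal F_T(\tU)\\
k_{12}&\underline F_T(\bD\bT\bU)&z\widetilde F_T(\tU\tT\tD)\\
k_{21}&F_T(\bU\bT\bD)&z\underline{\widetilde F}_T(\tD\tT\tU)\\
k_{22}&z\widetilde{\mathcal F}_T(\bU)&z^3\tgam_T(\tU\tT\tD)\\
h_1&\frac1M\Tr\bS\bD^2\bT\bU\bT&\frac1M\Tr\bD^2\bS\bR^2\bA\tT\tU\tT\bA^H\\
h_2&\frac zM\Tr\tD^2\tS\tR^2\bA^H\bT\bU\bT\bA&\frac{z^3}M\Tr\tS\tD^2\tT\tU\tT
\end{array}
\]
Computing $\bGam_0$ from each of the two forms in~\eqref{eq:G0} also shows that $\widetilde F_T=\underline F_T$ and $\underline{\widetilde F}_T=F_T$. Thus~\eqref{eq:ell} equals $\mathcal Y(\bU)$ for the first column and $z\widetilde{\mathcal Y}(\tU)$ for the second, and~\eqref{eq:chain} becomes~\eqref{eq:alt}.
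\end{IEEEproof}

\end{document}
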